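\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Periodic Pulses in the Discrete Coagulation Equation with Injection and Sedimentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider Smoluchowski's equation with a constant supply of monomers, the sedimentation rate $\eps i^\gamma$, $\gamma\ge0$, and the kernel $i^\nu j^\mu+i^\mu j^\nu$, where $1/2<\nu<1$ and $\nu-\mu>1$. Persistent oscillations of driven systems with such kernels were found numerically in 2012. We prove that for every sufficiently small $\eps$ there is a time-periodic solution, and that all solutions from an open set of data produce an infinite train of pulses. The relative amplitude of the pulses tends to infinity as $\eps\to0$. We determine their limiting profile and the exponent of their duration.
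\end{abstract}

\section{Introduction}
Particles suspended in a fluid often stick together when they meet. The mean-field description of this process goes back to Smoluchowski \cite{Smol}. If $f_i$ is the concentration of clusters made of $i$ monomers, and $k_{i,j}$ is the rate at which an $i$-cluster merges with a $j$-cluster, then $f_i$ changes at the rate
\[
\mathcal C_i(f)=\frac12\sum_{j=1}^{i-1}k_{i-j,j}f_{i-j}f_j-f_i\sum_{j=1}^\infty k_{i,j}f_j .
\]
The first sum counts the collisions that create an $i$-cluster and the second those that destroy one.

In the atmosphere, in the sea or in an aerosol reactor, fresh monomers are supplied continually and clusters settle out. This leads to the system
\begin{equation}\label{eq}
\frac{df_i}{dt}=\delta_{i,1}+\mathcal C_i(f)-\eps i^\gamma f_i,\quad i\ge1,\qquad k_{i,j}=i^\nu j^\mu+i^\mu j^\nu ,
\end{equation}
where we have taken the usual homogeneous model kernel. The exponent $\gamma=2/3$ corresponds to Stokes settling and $\gamma=0$ to the outflow from a stirred tank. A source of strength $J$ reduces to \eqref{eq} with $\eps/\sqrt J$ in place of $\eps$, so weak sedimentation and strong injection are the same regime.

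It is natural to expect that supply and removal eventually balance. Stationary solutions were studied in \cite{CS}, and Kuehn and Throm \cite{KT} proved exponential convergence to a unique equilibrium under a smallness condition on the coefficients. Without a sink, stationary solutions exist only if $|\nu-\mu|<1$, see \cite{FLNV}. For $|\nu-\mu|>1$, Ball, Connaughton, Jones, Rajesh and Zaboronski \cite{BCJRZ} removed all clusters above a fixed large size and discovered numerically that the system need not settle at all. Instead, mass crosses the space of sizes in a periodic sequence of pulses. Oscillations have also been computed in models with shattering \cite{MKSTB}.

The analytical results closest to this discovery concern simpler systems. Pego and Vel\'azquez \cite{PV} proved Hopf bifurcation for a finite Becker--D\"oring system with atomization, which gives small oscillations near special values of a parameter. For a Becker--D\"oring model with injection and depletion, a limit equation was derived formally in \cite{NPSV} and its oscillations were analysed there. We know of no proof that Smoluchowski's equation with a homogeneous kernel, a source and a sink sustains the pulses seen in \cite{BCJRZ}.

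The aim of this paper is to give such a proof for \eqref{eq}. We assume throughout that
\begin{equation}\label{ass}
\tfrac12<\nu<1,\qquad \theta:=\nu-\mu>1,\qquad \gamma\ge0 .
\end{equation}
This includes the kernels $(i/j)^a+(j/i)^a$ with $1/2<a<1$, among them the case $a=0.95$ simulated in \cite{BCJRZ}. We obtain periodic solutions of large amplitude for \emph{every} small $\eps$, and an open set of data whose solutions pulse forever. In particular, the convergence theorem of \cite{KT} fails without a smallness condition.

Our starting point is the idea used by Banasiak, Joel and Shindin \cite[Section 3.2]{BJS}, following da Costa \cite{dC}, to prove global solvability. A linear loss term dissipates a high moment, and by interpolation this dissipation absorbs what coagulation produces. We apply the idea on the scale of sizes where growth and sedimentation balance, and there it gives a bound independent of $\eps$. This bound provides a compact trapping set and limits the speed at which a pulse can leave the system.

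The physical picture behind the proof is not new. Large clusters consume monomers and so suppress the birth of their successors. This feedback is familiar from aerosol reactor theory \cite{PFP} and from \cite{NPSV}. The splitting into a quasi-stationary population of small clusters and a transported population of large ones appears, at a formal level, in \cite{KC,BCJRZ,CFFV}. We justify this splitting through an entire cycle, and we show that for $\nu>1/2$ the feedback necessarily overshoots.

The plan is as follows. Section~\ref{s2} introduces the semiflow, the scales and the trapping set. Section~\ref{s3} contains the a priori estimates. In Section~\ref{s4} we follow one pulse and deduce the main result, Theorem~\ref{main}.

\section{Preliminaries}\label{s2}
\subsection{The semiflow}
Let $X_s$ be the space of sequences with $\|f\|_s=\sum_i i^s|f_i|<\infty$, and let $X_s^+$ be its positive cone. We put
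\[
m=\frac1{1-\nu}>2,\qquad \sigma=1+\gamma-\nu>0,\qquad r=2+\gamma,
\]
\[
p_i=i^\nu f_i,\qquad q_i=i^\mu f_i=i^{-\theta}p_i,\qquad A=\sum_iq_i,\qquad B=\sum_ip_i .
\]
Then $\mathcal C_i(f)=\sum_{k<i}q_kp_{i-k}-Ap_i-Bq_i$, and the weak form of \eqref{eq} is
\begin{equation}\label{weak}
\frac d{dt}\sum_i\varphi_if_i=\varphi_1+\sum_{j,k}p_jq_k(\varphi_{j+k}-\varphi_j-\varphi_k)-\eps\sum_ii^\gamma\varphi_if_i .
\end{equation}
The first lemma is standard, compare \cite{BC,KT}.

\begin{lemma}\label{wp}
For each datum in $X_r^+$, \eqref{eq} has a unique solution $f\in C([0,\infty),X_r^+)\cap C^1([0,\infty),X_1)$. Identity \eqref{weak} holds if $\varphi_i=O(i)$, and it holds in integrated form for $\varphi_i=i^r$. On bounded subsets of $X_r^+$, the solution depends continuously on the datum as a map from $X_1$ to $C([0,T],X_1)$.
\end{lemma}
\begin{proof}
Truncate the system to sizes $i\le n$ and collisions with $i+j\le n$. Since $k_{i,j}\le i+j$, its solutions satisfy
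\[
\|f(t)\|_1\le\|f(0)\|_1+t,\qquad \frac d{dt}\|f\|_r+\eps\|f\|_{r+\gamma}\le1+C\|f\|_1\|f\|_r .
\]
The Arzel\`a--Ascoli theorem gives a solution that is locally bounded in $X_r$ and continuous in $X_s$ for $s<r$. It is therefore $C^1$ in $X_1$.

Use \eqref{weak} with the function $i^r$ continued by its tangent line beyond $n$, and let $n\to\infty$. The bracket in \eqref{weak} lies between $0$ and $C(j^{r-1}k+jk^{r-1})$, so dominated and monotone convergence give the identity for $i^r$. Hence $\|f\|_r$ is continuous, and $f$ is continuous in $X_r$.

For two solutions $f,g$, multiplying the difference of the equations by $i\,\mathrm{sgn}(f_i-g_i)$ gives $\frac d{dt}\|f-g\|_1\le2\|f+g\|_2\|f-g\|_1$. The remaining claims follow.
\end{proof}

\subsection{Scales and admissible states}
Let
\[
c_\theta=\int_0^\infty\ln(1+x^{-\theta})\,dx=\frac{\pi}{\sin(\pi/\theta)} .
\]
We define $M>1$, $L$, $B_*$ and $T_*$ by
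\begin{equation}\label{scales}
M=e^{c_\theta L},\qquad B_*=L^{\theta/2},\qquad \eps B_*M^\sigma=1,\qquad T_*=B_*M^{1-\nu}.
\end{equation}
Thus $\eps M^\gamma T_*=1$, and $\ln M\sim\sigma^{-1}\ln(1/\eps)$ as $\eps\to0$. When $B\approx B_*$, a cluster needs a time of order $T_*$ to reach the size $M$, and at this size it settles out.

We fix a small $\delta>0$ and then take $\eps$ small depending on $\delta$. The constants $c,C$ depend only on $\nu,\mu,\gamma$, while $c_\delta,C_\delta$ and the constants in $O(\cdot)$ may depend on $\delta$ too. Until the proof of Theorem~\ref{main}, $o(1)$ refers to $\eps\to0$ with $\delta$ fixed. It is uniform over the states and times considered.

Choose $\vartheta\in(0,1)$ close to $1$ and $R>1$ large, so that
\begin{equation}\label{thR}
\begin{split}
\int_0^R\ln\bigl(1+\vartheta^3(1-\delta)^2x^{-\theta}\bigr)dx&>(1-3\delta)c_\theta,\\
\int_0^R\ln\bigl(1+\vartheta^3(1+\delta)^2x^{-\theta}\bigr)dx&>(1+\delta/\theta)c_\theta .
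\end{split}
\end{equation}
This is possible because for $\vartheta=1$ and $R=\infty$ the integrals equal $(1\mp\delta)^{2/\theta}c_\theta$. We call a cluster \emph{large} if its size exceeds $N=\lceil RL\rceil$, and we write
\[
\av\varphi=\frac{M^\nu}{B_*}\sum_{i>N}\varphi\Bigl(\frac iM\Bigr)f_i,\qquad W=\av{x^\nu},\qquad
v=\sum_{k\le N}kq_k,\qquad \beta=\frac1{vB_*}.
\]
The large clusters contribute $B_*W$ to $B$. Along a solution we use the time
\[
\tau=M^{\nu-1}\int_0^tv\,ds,\qquad dt=T_*\beta\,d\tau,
\]
and a prime denotes $d/d\tau$. In this time a large cluster grows approximately according to $x'=x^\nu$. We therefore introduce its \emph{age} $w(x)=mx^{1-\nu}$, with the inverse function $\xi(w)=(w/m)^m$. We also set
\[
W_\infty(\tau)=(1+\gamma)\xi(\tau)^{-\sigma},\qquad \tau_\infty=W_\infty^{-1}(1),\qquad\bar\tau=\tau_\infty+1 .
\]

The small clusters will be kept below a barrier. Let $C_\theta=2+4\sum_{k\ge1}k^{-\theta}$ and $a_j=\min\{\vartheta^3j^{-\theta},\vartheta_0j^{-1}\}$, where $\vartheta_0>0$ is so small that
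\begin{equation}\label{aj}
j^\theta a_j(1+C_\theta/j)\le\vartheta^2,\qquad j\ge1 .
\end{equation}
The sequence $ja_j$ is nonincreasing, and $a_j=\vartheta^3j^{-\theta}$ for all but finitely many $j$. Put
\[
b=(B_*W)^2,\qquad \pi_1=1,\qquad \pi_i=\prod_{j=2}^i(1+ba_j)^{-1},\qquad \bar p_i=\frac{\pi_i}{\vartheta B_*W}.
\]
The sequence $\pi_i$ is decreasing and logarithmically convex.

Let $C_*>2\cdot3^r$ be the constant, depending only on $\nu,\mu,\gamma$, that is fixed in Lemma~\ref{mom}. A state $f\in X_r^+$ is \emph{admissible} if
\begin{gather}
W\ge1-\delta,\qquad \av1\le M^{4\delta},\qquad\av{x^r}\le2C_*,\label{A1}\\
|B_*Wf_1-1|\le1/B_*,\qquad p_i\le\bar p_i\quad(2\le i\le N).\label{A2}
\end{gather}
For small $\eps$, \eqref{A2} implies $p_1\le\bar p_1$ as well.

Finally, define $x_1<1$ by $x_1^\sigma=(1+\nu)/2$. The \emph{trapping set} $\mathcal P$ consists of the states that satisfy \eqref{A2} and
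\begin{equation}\label{P}
1+\delta\le W\le1+2\delta,\qquad\av{\mathbf 1_{x\le x_1}}\le M^{-\delta/(2\theta)},\qquad\av{x^r}\le C_* .
\end{equation}
Such states have $\av1\le C$, so they are admissible. Consider a state made only of monomers and clusters of size $\lceil2M\rceil$, with $W=1+3\delta/2$ and $f_1=1/(B_*W)$. It satisfies \eqref{A2} and \eqref{P} strictly. Hence $\mathcal P$ has nonempty interior in $X_r^+$.

\section{A priori estimates}\label{s3}
Here we show that a solution issued from $\mathcal P$ remains admissible until $\tau=\bar\tau$. Each of the conditions \eqref{A1}, \eqref{A2} needs its own argument, and we treat them in separate lemmas.

\subsection{Large clusters}
The rate at which large clusters are born, in the new units, is
\[
I=M\beta\sum_{j,k\le N<j+k}p_jq_k .
\]

\begin{lemma}\label{basic}
Every admissible state satisfies
\begin{gather}
\av{x^s}\le2M^{4\delta+\max\{0,-s\}},\qquad s\le r,\label{b1}\\
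\sum_{i\le N}ip_i=(1+o(1))f_1,\qquad v=(1+o(1))f_1,\qquad\beta=(1+o(1))W,\label{b2}\\
I\le M^{3\delta},\qquad\text{and}\qquad I\le M^{-\delta/\theta}\quad\text{if }W\ge1+\delta.\label{b3}
\end{gather}
Moreover, both $B$ and $A+B+\eps$ equal $B_*W(1+O(B_*^{-2}))$.
\end{lemma}
\begin{proof}
For \eqref{b1}, use $x^s\le1+x^r$ if $s\ge0$, and $x\ge1/M$ if $s<0$.

Since $b=W^2L^\theta$, we have $ba_j\ge c_\delta$ for $j\le N$. Thus $\pi_i\le(ba_2)^{-1}(1+c_\delta)^{2-i}$ for $2\le i\le N$, and $\sum_{i=2}^Nip_i\le C_\delta f_1/b$. This gives \eqref{b2}. It also gives the last statement, because $\sum_{k>N}q_k\le N^{-\theta}B_*W\le W/B_*$.

If $j+k>N$, logarithmic convexity yields $\pi_j\pi_k\le\pi_{j+k-1}\le\pi_N$. Hence
\[
I\le \frac{M\beta N^2\pi_N}{\vartheta^2b}\le MN^2\pi_N .
\]
Now $\pi_N$ decreases with $W$. For fixed $W$, the Riemann sums $-L^{-1}\ln\pi_N$ converge to $\int_0^R\ln(1+\vartheta^3W^2x^{-\theta})dx$. So \eqref{b3} follows from \eqref{thR} and \eqref{scales}.
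\end{proof}

Given $\varphi(\tau,x)$, we apply \eqref{weak} to $\varphi_i=\varphi(\tau,i/M)\mathbf 1_{i>N}$ and sort the pairs $(j,k)$ according to which of their members are large. The result is
\begin{equation}\label{id}
\av\varphi'=\av{\partial_\tau\varphi-\beta x^\gamma\varphi}+J_0+J_1+J_2+J_3,
\end{equation}
where
\begin{align*}
J_0&=M\beta\sum_{j,k\le N<j+k}p_jq_k\,\varphi\bigl((j+k)/M\bigr),\\
J_1&=\frac Mv\sum_{k\le N}q_k\av{x^\nu[\varphi(x+k/M)-\varphi(x)]},\\
J_2&=\frac{M^{1-\theta}}v\sum_{j\le N}p_j\av{x^\mu[\varphi(x+j/M)-\varphi(x)]},\\
J_3&=B_*^2\beta M^{1-\theta}\av{\av{x^\nu y^\mu[\varphi(x+y)-\varphi(x)-\varphi(y)]}} .
\end{align*}
The double bracket acts on both $x$ and $y$. Let $e_0=\min\{2\nu-1,\theta-1\}>0$. From now on we assume that $13\delta<\min\{e_0,1-\nu\}$.

\begin{lemma}\label{transp}
Let $\chi$ be a smooth function whose derivative has compact support in $(0,\infty)$, and put $W_\chi=\av{x^\nu\chi(w(x)-\tau)}$. While the solution is admissible and $\tau\le\bar\tau$,
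\begin{equation}\label{tr}
W_\chi'=\av{x^\nu\chi(w(x)-\tau)\,(\nu x^{\nu-1}-\beta x^\gamma)}+o(1).
\end{equation}
In particular,
\begin{equation}\label{W}
W'=\nu\av{x^{2\nu-1}}-\beta\av{x^{\nu+\gamma}}+o(1),\qquad \Bigl|\frac{dW}{dt}\Bigr|\le M^{\nu-1+9\delta}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\varphi=x^\nu\chi(w(x)-\tau)$ satisfies $|\partial_x^l\varphi|\le C_\chi x^{\nu-l}$ for $l=0,1,2$. Consequently $|\varphi(x+y)-\varphi(x)-\varphi(y)|\le C_\chi y^\nu$, with a larger constant. Taylor's formula and Lemma~\ref{basic} give, up to constant factors,
\begin{align*}
|J_0|&\lesssim I(N/M)^\nu, &|J_1-\av{x^\nu\partial_x\varphi}|&\lesssim NM^{-1}\av{x^{2\nu-2}},\\
|J_2|&\lesssim M^{-\theta}\av{x^{\mu+\nu-1}}, &|J_3|&\lesssim B_*^2\beta M^{1-\theta}W\av{x^{\mu+\nu}}.
\end{align*}
We use \eqref{b1}, \eqref{b3} and the identity $1-\theta-\mu-\nu=1-2\nu$. They show that each right-hand side is $O(M^{-e_0+13\delta})$. Since $x^\nu\partial_xw=1$, we have $\partial_\tau\varphi+x^\nu\partial_x\varphi=\nu x^{2\nu-1}\chi$, which proves \eqref{tr}.

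The choice $\chi=1$ gives the first part of \eqref{W}. The second follows from $|W'|\le CM^{8\delta}$ and $d\tau/dt\le2/T_*$.
\end{proof}

The next lemma is the scale-invariant version of the moment argument of \cite{BJS,dC}.

\begin{lemma}\label{mom}
The constant $C_*$ can be chosen so that a solution issued from $\mathcal P$ satisfies
\[
\av{x^r}\le C_*,\qquad\av1\le CM^{3\delta}
\]
as long as it is admissible and $\tau\le\bar\tau$.
\end{lemma}
\begin{proof}
(a) Take $\varphi=x^r$ in \eqref{id}. We have $J_0=o(1)$. The increments in $J_1$ and $J_2$ are smaller than $x$, and $M^{-\theta}x^\mu\le x^\nu$. So \eqref{b2} gives $J_1+J_2\le C\av{x^{r-1+\nu}}$. Further, by \eqref{b1},
\[
J_3\le CB_*^2\beta M^{1-\theta}\bigl(\av{x^{r-1+\nu}}\av{x^{1+\mu}}+\av{x^{1+\nu}}\av{x^{r-1+\mu}}\bigr)=O(M^{-e_0+13\delta}).
\]
Therefore, almost everywhere,
\[
\av{x^r}'\le1+C\av{x^{r-1+\nu}}-\beta\av{x^{r+\gamma}},
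\]
where $C$ does not depend on $C_*$.

(b) According to whether $\beta x^\sigma\ge2C$ or not, we find
\[
Cx^{r-1+\nu}\le\tfrac12\beta x^{r+\gamma}+C_1\beta^{-(r-1)/\sigma}x^\nu ,
\]
with $C_1$ depending only on the exponents. The last term has a bounded average, because $r-1\ge\sigma$ and $\beta\ge W/2\ge1/4$. With $\kappa=\gamma/(r-\nu)\in[0,1)$, H\"older's inequality gives $\av{x^r}^{1+\kappa}\le W^\kappa\av{x^{r+\gamma}}$. Hence
\[
\av{x^r}'\le C_2-\tfrac18\av{x^r}^{1+\kappa},
\]
and any $C_*>\max\{8C_2,2\cdot3^r\}$ will do.

(c) For $\varphi=1$, \eqref{id} gives $\av1'\le I\le M^{3\delta}$, and initially $\av1\le C$.
\end{proof}

\subsection{Small clusters}
\begin{lemma}\label{barrier}
Suppose that a solution is admissible at some time, and that one of the inequalities \eqref{A2} is an equality at that time. Then this inequality is strict immediately afterwards.
\end{lemma}
\begin{proof}
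(a) We have $df_1/dt=1-(A+B+\eps)f_1$. So $y=B_*Wf_1$ satisfies
\[
\frac{dy}{dt}=B_*W\bigl[1-y(1+O(B_*^{-2}))\bigr]+\frac yW\frac{dW}{dt}.
\]
By \eqref{W}, at $y=1\pm1/B_*$ the right-hand side equals $\mp W(1+o(1))$.

(b) Let $p_i=\bar p_i$ for some $2\le i\le N$. Since $A\ge q_1$, $B\ge B_*W$ and $\bar p_{i-1}\ge\bar p_i$,
\begin{align*}
\frac{df_i}{dt}&\le q_1(p_{i-1}-p_i)+\sum_{k=2}^{i-1}q_kp_{i-k}-B_*Wq_i\\
&\le\frac1{\vartheta^2b}\bigl[ba_i\pi_i+\Sigma_i-\vartheta bi^{-\theta}\pi_i\bigr],\qquad\Sigma_i=\sum_{k=2}^{i-1}k^{-\theta}\pi_k\pi_{i-k}.
\end{align*}
The term of $\Sigma_i$ with $k=i-1$ equals $(i-1)^{-\theta}\pi_{i-1}$. For $2\le k\le i-2$, logarithmic convexity gives
\[
\pi_k\pi_{i-k}\le\pi_2\pi_{i-2}=\pi_{i-1}\frac{1+ba_{i-1}}{1+ba_2}\le\pi_{i-1}\Bigl(\frac2{i-1}+\frac1{ba_2}\Bigr).
\]
Thus $\Sigma_i\le(1+ba_i)\pi_i\,(C_\theta/i+C_\delta/b)$. As $i^\theta\le N^\theta\le C_\delta b$, we infer from \eqref{aj} that
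\[
\frac{ba_i\pi_i+\Sigma_i}{bi^{-\theta}\pi_i}\le i^\theta a_i\Bigl(1+\frac{C_\theta}i\Bigr)+o(1)\le\vartheta^2+o(1).
\]
It follows that
\[
\frac d{dt}\ln p_i\le-(1-\vartheta-o(1))B_*Wi^\mu\le-c_\delta N^\mu .
\]
On the other hand, $|\frac d{dt}\ln\bar p_i|\le2NW^{-1}|dW/dt|$. By \eqref{W} this is bounded by a negative power of $M$, whereas $N=O(\ln M)$. Hence $p_i/\bar p_i$ has a negative derivative.
\end{proof}

It remains to keep $W$ from falling too low. If it did, monomer addition alone would create more large clusters than is compatible with the value of $B$.

\begin{lemma}\label{floor}
Let a solution issued from $\mathcal P$ be admissible on $[0,\tau_*]$, where $\tau_*\le\bar\tau$. Then $W(\tau_*)>1-\delta$.
\end{lemma}
\begin{proof}
(a) Suppose that $W(\tau_*)=1-\delta$. We have $\av{x^{\nu+\gamma}}\le W+C_*$, so \eqref{W} gives $W'\ge-C$ whenever $W\le2$. Since $W(0)>1$, there is an interval $[\tau_*-c\delta,\tau_*]\subset[0,\tau_*]$ on which $W\le1-\delta/2$. Let $[t_0,t_*]$ be the same interval in the original time. Its length is at most $T_*$, and on it Lemma~\ref{basic} gives
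\[
B\le b_1f_1,\qquad b_1:=(1-\delta/3)^2B_*^2 .
\]

(b) Define
\[
g_i=\prod_{j\ge i}(1+b_1j^{-\theta})^{-1},\qquad z_i=\sum_{j<i}j^{-\nu},\qquad\zeta(t)=\int_t^{t_*}f_1\,ds,
\]
and put $\psi_i=g_i(z_i+\zeta)^{m-1}$ and $\Psi=\sum_i\psi_if_i$. The sequence $\psi_i$ is increasing. As $z\mapsto z^{m-1}$ is convex,
\[
f_1j^\nu(\psi_{j+1}-\psi_j)\ge(m-1)f_1g_j(z_j+\zeta)^{m-2}+b_1f_1j^\mu\psi_j\ge-\partial_t\psi_j+Bj^\mu\psi_j .
\]
The collision term in \eqref{weak} equals $\sum_{j,k}p_jq_k(\psi_{j+k}-\psi_j)-B\sum_kq_k\psi_k$. Keeping only $k=1$ in the double sum, we obtain
\[
\frac{d\Psi}{dt}\ge\psi_1-\eps\sum_ii^\gamma\psi_if_i\ge\psi_1-\frac{\Psi+CB_*}{T_*}.
\]
In the last step, the sizes $i\le M$ were estimated by means of $\eps M^\gamma=1/T_*$. For $i>M$ we used $\psi_i\le Ci^\nu$ and $\av{x^r}\le C_*$. The bound on $\psi_i$ holds because $z_i\le mi^{1-\nu}$, $\zeta\le M^{1-\nu}$ and $(1-\nu)(m-1)=\nu$.

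(c) We have $\zeta=(1+o(1))M^{1-\nu}(\tau_*-\tau)$ and $dt\ge\frac12T_*d\tau$. Hence
\[
\int_{t_0}^{t_*}\psi_1\,dt\ge c_\delta g_1M^\nu T_*=c_\delta g_1MB_*,\qquad\Psi(t_*)\ge(c_\delta g_1M-C)B_* .
\]
Comparing a sum with an integral, we get
\[
g_1\ge\exp(-c_\theta b_1^{1/\theta})=M^{-(1-\delta/3)^{2/\theta}},
\]
so $g_1M\to\infty$. But $\zeta(t_*)=0$, and therefore $\Psi(t_*)\le CB(t_*)\le CB_*$. This is a contradiction for small $\eps$.
\end{proof}

\begin{theorem}\label{adm}
Every solution issued from $\mathcal P$ reaches $\tau=\bar\tau$ in finite time. Until then it is admissible and $\av{x^r}\le C_*$.
\end{theorem}
\begin{proof}
Admissibility is a closed condition. Let the solution be admissible up to some $\tau_*<\bar\tau$. At $\tau_*$ the inequalities \eqref{A1} are strict, by Lemmas~\ref{mom} and~\ref{floor}. The finitely many inequalities \eqref{A2} persist by Lemma~\ref{barrier}. So the solution is admissible a little longer. Finally, $dt/d\tau=T_*\beta\le3T_*M^{4\delta}$.
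\end{proof}

\section{Oscillating solutions}\label{s4}
\subsection{A single pulse}
We now follow a solution issued from $\mathcal P$ for $0\le\tau\le\bar\tau$. The letter $\omega$ stands for any quantity that tends to zero when first $\eps\to0$ and then $\delta\to0$. The convergence is uniform over $\mathcal P$ and over the indicated values of $\tau$.

The first lemma says that no young clusters are present after a period in which $W$ has been high.

\begin{lemma}\label{edge}
If $W\ge1+\delta$ on $[\tau_0,\tau]$, then at the time $\tau$
\[
\av{\mathbf 1_{w(x)\le(1-\delta)(\tau-\tau_0)-\delta}}\le M^{-\delta/(2\theta)} .
\]
\end{lemma}
\begin{proof}
Let $\lambda=(\ln M)^2$, and apply \eqref{id} to the nonincreasing function of $x$
\[
\varphi=\min\bigl\{1,\exp\bigl(-\lambda[w(x)+\delta-(1-\delta)(\tau-\tau_0)]\bigr)\bigr\}.
\]
Then $J_0\le I$, while $J_2$, $J_3$ and all the terms of $J_1$ are nonpositive.

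For $x>N/M$ we have $w(x+1/M)-w(x)=(1+o(1))x^{-\nu}/M$, and this is $o(1/\lambda)$. At the points where $\varphi<1$, the term $k=1$ of $J_1$ therefore contributes $-(1+o(1))\lambda\varphi$, by \eqref{b2}. This outweighs $\partial_\tau\varphi=(1-\delta)\lambda\varphi$. At the other points $\partial_\tau\varphi=0$ for almost every $\tau$.

Hence $\av\varphi'\le I\le M^{-\delta/\theta}$ almost everywhere. At $\tau_0$ we have $\av\varphi\le e^{-\lambda\delta}M^{4\delta}$, and the claim follows.
\end{proof}

Next we show that the system overshoots. The old clusters settle, and new ones must replace them quickly to keep $W$ above $1-\delta$. Since $m>2$, this takes so many new clusters that $W$ later becomes large.

\begin{lemma}\label{burst}
For each fixed $\eta>0$ and all $\tau\in[\eta,\bar\tau]$,
\[
W\ge W_\infty(\tau)-\omega,\qquad\av{x^\nu\mathbf 1_{w(x)>\tau+2\delta}}\le\omega .
\]
\end{lemma}
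\begin{proof}
(a) Let $w_1=w(x_1)$. Take a smooth partition of unity $\chi_1+\chi_2+\chi_3=1$ on $\mathbb R$, with nonnegative members supported in $(-\infty,2\delta]$, $[\delta,w_1]$ and $[w_1-\delta,\infty)$, respectively. Write $V$, $G$, $U$ for the corresponding quantities $W_{\chi_l}$, so that $W=V+G+U$. The factor $\nu x^{\nu-1}-\beta x^\gamma$ in \eqref{tr} decreases with $x$.

By \eqref{P}, $G(0)=o(1)$. Also $G'\le C_\delta G+o(1)$, so $G=o(1)$ throughout.

The clusters counted by $U$ satisfy $x^\sigma\ge(1+\nu)/2-C\delta$. Since $\beta\ge1-2\delta$ and $(1+\nu)/2>\nu$, we get $U'\le-c_0\beta U+o(1)$, where $c_0>0$ is independent of $\delta$. Thus
\begin{equation}\label{U}
U(\tau)\le(1+2\delta)\exp\Bigl(-c_0\int_0^\tau\beta\Bigr)+o(1).
\end{equation}
At $\tau_1=12\delta/c_0$ this gives $U\le1-3\delta+o(1)$. But $W\ge1-\delta$, so $V(\tau_1)\ge\delta$.

(b) The clusters counted by $V$ have $x\le x_+:=\xi(\tau+2\delta)$, and $x_+'=x_+^\nu$. By \eqref{tr},
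\[
V'\ge(\nu x_+^{\nu-1}-\beta x_+^\gamma)V-o(1).
\]
Put $Y=x_+^\nu/V$. As $x_+^\nu=((\tau+2\delta)/m)^{m-1}$, we have $Y(\tau_1)\le C\delta^{m-2}$. As long as $V\ge\delta^2$, the relation $\beta=(1+o(1))(V+G+U)$ yields
\[
Y'\le\beta x_+^\gamma Y+o(1)\le x_+^{\nu+\gamma}+x_+^\gamma UY+o(1).
\]
By Gronwall's inequality, for $\tau\ge\tau_1$,
\begin{equation}\label{V}
V\ge\exp\Bigl(-\int_0^\tau x_+^\gamma U\Bigr)\,\frac{x_+^\nu}{C\delta^{m-2}+x_+^{1+\gamma}/(1+\gamma)} .
\end{equation}
Since $U\le2$, the right-hand side is at least $c\delta$, which exceeds $\delta^2$. So \eqref{V} holds on all of $[\tau_1,\bar\tau]$.

(c) From \eqref{V} and $\beta\ge V/2$ we deduce, for every fixed $\eta>0$,
\[
\int_0^\eta\beta\,d\tau\ge c\int_{x_+(\tau_1)}^{\xi(\eta)}\frac{dx}{\delta^{m-2}+x^{1+\gamma}} .
\]
The last integral tends to infinity as $\delta\to0$, because $m>2$ and $\gamma\ge0$. By \eqref{U}, $U\le\omega$ on $[\eta,\bar\tau]$, which gives the second assertion. As $\eta$ is arbitrary, we also have $\int_0^{\bar\tau}U\le\omega$. The first assertion now follows from \eqref{V}.
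\end{proof}

\begin{lemma}\label{return}
Let $\delta$, and then $\eps$, be small. There is a first time $\tau_\sharp\in(\tau_\infty/2,\bar\tau)$ at which $W=1+\delta$. At this time $f\in\mathcal P$ and $W'<0$. Moreover, $\tau_\sharp=\tau_\infty+\omega$. For each fixed small $\eta>0$ and all $\tau\in[3\eta,\tau_\sharp]$,
\begin{equation}\label{shape}
W=W_\infty(\tau)+\omega,\qquad\av{x^\nu\mathbf 1_{|w(x)-\tau|>2\eta}}\le\omega .
\end{equation}
\end{lemma}
\begin{proof}
(a) If no such time exists, we provisionally set $\tau_\sharp=\bar\tau$. Fix a small $\eta$. By Lemma~\ref{burst}, for small $\delta$ we have $\tau_\sharp>\tau_\infty-\eta$ and $W>1+\delta$ on $[\eta,\tau_\sharp)$. Put $x_-=\xi(\tau-2\eta)$. Lemma~\ref{edge} gives
\begin{equation}\label{gap}
\av{\mathbf 1_{x\le x_-}}\le M^{-\delta/(2\theta)},\qquad3\eta\le\tau\le\tau_\sharp .
\end{equation}
Together with Lemma~\ref{burst}, this proves the second part of \eqref{shape}.

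(b) By \eqref{W}, \eqref{gap} and the inequality $2\nu-1>0$,
\begin{equation}\label{down}
W'\le\nu x_-^{\nu-1}W-(1-o(1))x_-^\gamma W^2+o(1).
\end{equation}
Since $W\ge1$, this implies $(x_-^\nu/W)'\ge x_-^{\nu+\gamma}-o(1)$. Integrating from $3\eta$, we find
\[
\frac{x_-^\nu}W\ge\frac{x_-^{1+\gamma}-\xi(\eta)^{1+\gamma}}{1+\gamma}-o(1).
\]
This holds for arbitrarily small $\eta$. Hence $W\le W_\infty+\omega$ up to $\tau_\sharp$, uniformly away from $\tau=0$. With Lemma~\ref{burst} we obtain the first part of \eqref{shape}. As $W(\tau_\sharp)\ge1$, we also get $\tau_\sharp=\tau_\infty+\omega$. In particular $\tau_\sharp<\bar\tau$, so $W(\tau_\sharp)=1+\delta$.

(c) At $\tau_\sharp$ we have $x_-^\sigma\ge1+\gamma-C\eta>(1+\nu)/2$, that is, $x_->x_1$. So \eqref{gap} gives the middle condition in \eqref{P}, and \eqref{down} gives $W'<0$. The other conditions that define $\mathcal P$ hold by Theorem~\ref{adm}.
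\end{proof}

\subsection{Pulse trains and periodic solutions}
\begin{theorem}\label{main}
Assume \eqref{ass}. There is $\eps_0>0$ such that for every $0<\eps<\eps_0$ there exists a set $\mathcal P_\eps\subset X_r^+$, with nonempty interior in $X_r^+$, that has the following properties. Below, $o(1)$ tends to zero with $\eps$, uniformly in the datum and in $n$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq} issued from $\mathcal P_\eps$ lies in $\mathcal P_\eps$ at times $0=t_0<t_1<\dots$ that tend to infinity and satisfy
\[
t_{n+1}-t_n=\eps^{-\frac{1-\nu}{1+\gamma-\nu}+o(1)} .
\]
\item[(ii)] On each interval $[t_n,t_{n+1}]$,
\[
\max f_1=(1+o(1))\Bigl(\frac{\pi(1+\gamma-\nu)}{\sin(\pi/\theta)\,\ln(1/\eps)}\Bigr)^{\theta/2},\qquad\frac{\min f_1}{\max f_1}=o(1).
\]
If $\gamma>0$, the total mass also satisfies $\min\|f\|_1/\max\|f\|_1=o(1)$. In particular, none of these solutions converges as $t\to\infty$.
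\item[(iii)] At least one of these solutions is periodic. It is strictly positive, and its minimal period is $t_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\delta=\delta(\eps)$ tend to zero so slowly that all the preceding results apply and that the quantities $o(1)$ and $\omega$ in them tend to zero. Let $\mathcal P_\eps$ be the corresponding set $\mathcal P$. Lemma~\ref{return} can be applied repeatedly, and it defines the times $t_n$. We have
\[
t_{n+1}-t_n=T_*\int_0^{\tau_\sharp}\beta\,d\tau,\qquad\tfrac12\le\beta\le3M^{4\delta}.
\]
Now (i) follows from \eqref{scales}.

(b) By \eqref{A2}, $f_1=(1+o(1))/(B_*W)$. The minimum of $W$ over a cycle lies in $[1-\delta,1+\delta]$. Its maximum tends to infinity by \eqref{shape}, because $W_\infty(0+)=\infty$. This proves the statements about $f_1$.

Next, $\|f\|_1=T_*\av x+o(1)$. At the beginning of a cycle, $\av x\le W+C_*\le C$. At $\tau=3\eta$, \eqref{shape} gives
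\[
\av x\ge\xi(\eta)^{1-\nu}(W_\infty(3\eta)-\omega)\ge c\,\xi(\eta)^{-\gamma}.
\]
If $\gamma>0$, this is arbitrarily large for small $\eta$. So (ii) is proved.

(c) Let $\mathcal K=\{f\in\mathcal P_\eps:W=1+\delta\}$. The barrier $\bar p_i$ is constant on $\mathcal K$. Thus $\mathcal K$ is defined by one linear equation and by linear inequalities, and it is convex. It is nonempty by Lemma~\ref{return}. It is closed in $X_1$ by Fatou's lemma and bounded in $X_r$, so it is compact in $X_1$.

By Lemma~\ref{return}, the map $f(0)\mapsto f(t_1)$ sends $\mathcal K$ into itself. The functionals $v$ and $W$ are continuous on $X_1$. Moreover, $W>1+\delta$ on $[\tau_\infty/2,\tau_\sharp)$ and $W'(\tau_\sharp)<0$. By Lemma~\ref{wp}, $t_1$ therefore depends continuously on $f(0)\in\mathcal K$, and so does $f(t_1)$. Schauder's theorem gives a fixed point, that is, a $t_1$-periodic solution.

If its minimal period were $t_1/n$ with $n\ge2$, we would have $W=1+\delta$ at $\tau=(1-1/n)\tau_\sharp$. This contradicts part (a) of the proof of Lemma~\ref{return}. Finally, $f_1>0$ by \eqref{A2}, and \eqref{eq} together with periodicity gives $f_i>0$ by induction on $i$.
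\end{proof}

\begin{remark}
Formula \eqref{shape} identifies the profile of a pulse. As $\eps\to0$, the measure $B_*^{-1}\sum_{i>N}i^\nu f_i\,\delta_{i/M}$ converges weakly, at each $\tau\in(0,\tau_\infty)$, to
\[
(1+\gamma)\,\xi(\tau)^{-\sigma}\,\delta_{\xi(\tau)} .
\]
A pulse is thus a narrow cohort of clusters which grows while it settles, and the next one is born when it reaches the size $(1+\gamma)^{1/\sigma}M$. The limit is the same for all data in $\mathcal P_\eps$ and for all cycles.
\end{remark}

\begin{remark}
In terms of the largest typical size $M$, the period in Theorem~\ref{main} is $M^{1-\nu+o(1)}$. For a sharp cut-off at $M$, a scaling argument in \cite{BCJRZ} suggests the period $M^{(1-\nu-\mu)/2}$. The first exponent is smaller than the second exactly when $\theta>1$, so that law does not describe the pulses constructed here. These grow by capturing monomers, and collisions between two large clusters, collected in $J_3$, are negligible.
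\end{remark}

\section{Conclusion}
We have proved that a constant supply of monomers and a weak sedimentation sustain large oscillations in Smoluchowski's equation for all exponents satisfying \eqref{ass}. Periodic solutions exist for every small $\eps$, and perpetual pulsing is stable under small changes of the initial state. This establishes, for power-law removal, the phenomenon observed numerically in \cite{BCJRZ}. The dissipative moment estimate of \cite{BJS}, devised to exclude blow-up, serves here to confine a recurrent motion.

Several questions remain open. We have not shown that the periodic orbit is unique or asymptotically stable, nor that a solution starting from an empty system enters $\mathcal P_\eps$. The proof does not cover the sharp cut-off used in \cite{BCJRZ}, or the ranges $\nu\le1/2$ and $\nu\ge1$.

\end{document}
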